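\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sc}{\mathcal S}
\newcommand{\mm}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\vol}{vol}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{theo}[defin]{Theorem}
\newtheorem{prop}[defin]{Proposition}
\newtheorem{lemma}[defin]{Lemma}
\newtheorem{cor}[defin]{Corollary}
\newtheorem{rem}[defin]{Remark}

\title[Weyl--H\"ormander classes and algebra isomorphisms]
{Weyl--H\"ormander Classes, Symplectic Geometry at Infinity and Algebra Isomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

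\begin{document}
\maketitle

\section*{Abstract}
The Shubin, $SG$, Beals--Fefferman and $(\rho,\delta)$ calculi on $\R^n$ are each specified by a H\"ormander metric on phase space. It is natural to ask how much of this geometry is remembered by the resulting algebra of operators.

We prove a Duistermaat--Singer theorem for all H\"ormander metrics: every isomorphism between two algebras of operators of order zero is conjugation with a Fourier Integral Operator. We assume neither continuity nor compatibility with adjoints or filtrations. The underlying map of phase space is exactly symplectic wherever the Planck function is small. Under the strong uncertainty principle and for $n\geq2$, we show conversely that every symplectic equivalence of the metrics at infinity has an invertible quantisation. In that case the algebra is a complete invariant of the geometry at infinity.

\tableofcontents

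\section{Introduction}
This paper studies the isomorphisms between algebras of global pseudo-differential operators on $\R^n$.

By Egorov's theorem, conjugation with an invertible Fourier Integral Operator (FIO) is an isomorphism between algebras of pseudo-differential operators. Duistermaat and Singer \cite{DS} proved the converse for order-preserving isomorphisms of classical operators. Mathai and Melrose \cite{MM} extended this to vector bundles, and semiclassical versions are due to Christianson \cite{Ch} and Colin de Verdi\`ere \cite{CdV}. Contini \cite{Co}, whose work is our starting point, obtained the theorem for a global calculus, that of classical $SG$-operators. The proofs for classical operators have a common basis. The filtration is preserved by hypothesis, and the principal symbols are functions on a space whose points can be recovered from the maximal ideals. The FIO is then found order by order.

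The general framework for global calculi is the Weyl calculus of H\"ormander \cite{H1}. It attaches an algebra $\Psi(1,g)$ to a metric $g$ on phase space, and the gain in the symbolic expansions is measured by the Planck function $h\leq1$. The classical method does not apply here. There is no manifold of principal symbols, and where $h$ is of size one there is no asymptotic expansion. A calculus may also be commutative to leading order in some regions or directions and not in others. The passage from canonical transformations to operators has been studied in this generality, under various hypotheses, by Beals \cite{Be}, H\"ormander \cite{H1}, Bony \cite{Bo1,Bo2} and Prouff \cite{Pr}. We know of no earlier result in the opposite direction for general metrics.

Our main result, Theorem \ref{theo:main}, treats two arbitrary H\"ormander metrics and an arbitrary algebra isomorphism $\Psi(1,g_2)\to\Psi(1,g_1)$. The isomorphism is conjugation with an FIO, it preserves the whole scale of orders, and it obeys Egorov's theorem. On the region where $h$ is small, the underlying map is a symplectomorphism carrying one metric to the other, up to equivalence. We do not need geodesic temperance or spectral invariance.

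If both Planck functions decay like a power of $|X|$ and $n\geq2$, we obtain a complete classification: the algebras are isomorphic precisely when the metrics are symplectically equivalent near infinity (Theorem \ref{theo:class}). The additional ingredient is the vanishing of the index of the corresponding FIOs. For other metrics we do not decide which maps occur, although Theorem \ref{theo:main} suffices to show that the algebras of type $(\rho,\delta)$ are pairwise non-isomorphic. We work with full symbol classes throughout. For the $SG$ metric we thus obtain the non-classical counterpart of Contini's theorem.

The manuscript is arranged as follows. Section \ref{sec:calc} recalls the calculus and defines FIOs by means of wave packets, in the manner of C\'ordoba and Fefferman \cite{CF} and of the Herman--Kluk representation \cite{SR}. Section \ref{sec:geo} quantises canonical transformations at infinity. Its index computation adapts the method of Leichtnam, Nest and Tsygan \cite{LNT}, who credit Bressler with the idea of writing an index as the trace of $1$ in a glued algebra.

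Section \ref{sec:iso} contains the proof of the main theorem, which is independent of Section \ref{sec:geo}. We first recover the large-scale geometry of phase space, a step analogous to the rigidity of Roe algebras \cite{SW}. The isomorphism can then be applied to the coordinate functions, and their images give the canonical transformation. Finally we control the action on wave packets and construct the phase.

\section{The Weyl--H\"ormander calculus}\label{sec:calc}

\subsection{Symbols and operators}
Let $W=\R^{2n}$, $\sigma((x,\xi),(y,\eta))=\xi\cdot y-x\cdot\eta$ and $\lambda=\frac12\sigma(X,dX)$, so that $d\lambda=\sigma$. We write $a^w$ for the Weyl quantisation, $\#$ for the product of symbols and $[a,b]=a\#b-b\#a$. For $v\in W$ put $\sigma_v=\sigma(v,\cdot)$, $e_v=e^{i\sigma_v}$ and $\tau_v=e_v^w$. Then
\begin{equation}\label{eq:weyl}
\begin{gathered}
{}[\sigma_v,a]=i\partial_va,\qquad e_v\#a=e_v\,a(\cdot-v/2),\\
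\tau_v^{-1}a^w\tau_v=a(\cdot+v)^w,\qquad
\partial_t\tau_X=i\tau_X\bigl(\sigma_t^w-\lambda_X(t)\bigr).
\end{gathered}
\end{equation}

\begin{defin}\label{def:metric}
Let $(g_X)_{X\in W}$ be positive definite quadratic forms. Put $|t|_X=g_X(t)^{1/2}$ and $|t|^\sigma_X=\sup_{|s|_X\leq1}\sigma(t,s)$. We call $g$ a \emph{H\"ormander metric} if $|t|_X\leq|t|_X^\sigma$ and, for some $r\leq1$, $C$ and $N$,
\[
(g_X/g_{X'})^{\pm1}\leq
\begin{cases}
C&\text{for }X'\in B_X:=\{X':|X'-X|_X<r\},\\
C(1+|X'-X|^\sigma_X)^N&\text{for all }X'.
\end{cases}
\]
A \emph{weight} is a positive function $m$ satisfying the same two conditions. The Fr\'echet space $S(m,g)$ is defined by
\[
|\partial_{t_1}\cdots\partial_{t_k}a(X)|\leq C_k\,m(X)|t_1|_X\cdots|t_k|_X,
\]
and $\Psi(m,g)=S(m,g)^w$. The \emph{Planck function} is the weight $h(X)=\sup_t|t|_X/|t|^\sigma_X$.
\end{defin}

We use the following standard facts, see \cite[Sections 18.4--18.6]{H2} and \cite[Chapter 2]{Le}.
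\begin{itemize}
\item For small $r$ there are balls $B_{X_j}$ with bounded overlap and a partition of unity $\theta_j\geq0$, bounded in $S(1,g)$ and supported in the concentric balls of half the radius.
\item The maps $(a,b)\mapsto a\#b$ and $(a,b)\mapsto a\#b-ab$ are continuous from $S(m,g)\times S(m',g)$ to $S(mm',g)$ and $S(mm'h,g)$, respectively. The bounds depend only on the constants in Definition \ref{def:metric}.
\item $\Psi(m,g)$ acts continuously on $\Sc$ and $\Sc'$, and the $L^2$ operator norm is a continuous seminorm on $\Psi(1,g)$.
\end{itemize}
By \emph{interpolation} we mean the following consequence of the Landau--Kolmogorov inequalities on the balls $B_X$. If $a$ is bounded in $S(m,g)$ and $|a|\leq m'$ for a weight $m'$, then $a$ is bounded in $S(m^\eps m'^{\,1-\eps},g)$ for $0<\eps<1$. All bounds in this paper are uniform in the base points.

\begin{defin}
A pair $(X,X')$ is a \emph{long step} of length $1+\log(1+|X'-X|^\sigma_X)$. If $X'\in B_X$, it is also a \emph{short step} of length $1$. Let $d(X,X')$ be the infimum of the lengths of chains of steps from $X$ to $X'$, where steps may be traversed in either direction. Put $\Lambda_X=e^{d(X,\cdot)}$. We write $a=O_X(M)$ if $a/M$ is bounded in $S(\Lambda_X^N,g)$ for some $N$ independent of $X$. We say that $a$ is \emph{localised at $X$} if it is bounded in $S(\Lambda_X^{-N},g)$ for every $N$.
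\end{defin}

\begin{lemma}\label{lem:d}
The distance $d$ has the following properties.
\begin{enumerate}
\item A positive function $m$ is a weight if and only if $m\leq m(X)\Lambda_X^N$ for some $N$ and all $X$. Its constants depend only on this \emph{exponent} $N$. In particular $\Lambda_X^s$ has exponent $|s|$.
\item $(g_X/g_{X'})^{\pm1}$ and $|X'-X|_X$ are at most $C\Lambda_X(X')^C$. For large $N$ we have $\sum_j\Lambda_X(X_j)^{-N}\leq C$.
\item If $a$ is localised at $X$, each seminorm of $e_v\#a$ in $S(\Lambda_X^{-N},g)$ is $O(K^C)$, where $K=2+|v|^\sigma_X$ and $C$ depends only on the seminorm and $N$.
\end{enumerate}
\end{lemma}
\begin{proof}
The conditions on a weight say exactly that a step of length $l$ changes $\log m$ by $O(l)$. This gives (1). The same argument gives the first bounds in (2), since a chain of length $l$ has at most $l$ steps. By comparison of volumes, there are $O(R^C)$ indices $j$ with $\Lambda_X(X_j)\leq R$, so the sum converges.

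For (3), we have $\Lambda_X(X'+v/2)\leq K^C\Lambda_X(X')^C$. Hence unit vectors at $X'+v/2$ have length at most $K^C\Lambda_X(X')^C$ at $X$ and at $X'$. Now differentiate the formula for $e_v\#a$ in \eqref{eq:weyl}.
\end{proof}

\subsection{Wave packets and the symplectic structure}
By Williamson's normal form there is a $g_X$-orthogonal symplectic basis $(t_j)$ with $|t_j|_X=\eta_j\leq1$ and $|t_j|^\sigma_X=\eta_j^{-1}$. We call its elements \emph{adapted} at $X$. We have $h(X)=\max\eta_j^2$. The form $g^\sharp_X$ for which this basis is orthonormal is the geometric mean of $g_X$ and $g_X^\sigma$. Hence equivalent forms $g_X$ give equivalent forms $g^\sharp_X$, with the same constant. For adapted vectors $t,t'$, possibly at different points,
\begin{equation}\label{eq:min}
\min\bigl(|t|\,|t'|^\sigma,\ |t|^\sigma|t'|\bigr)\leq1.
\end{equation}
The next fact is essentially known, cf.\ \cite[Section 2.2]{Le}.

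\begin{lemma}\label{lem:sharp}
We have $d(X,X')\leq C\log(2+|X'-X|^\sharp_X)$. Consequently $g^\sharp$ is a H\"ormander metric, and weights for $g$ are weights for $g^\sharp$.
\end{lemma}
\begin{proof}
Let $R=1+|X'-X|_X^\sharp$. Write $X'-X=t'+t''$, where $t'$ collects the adapted components with $\eta_j\leq r/R$. Then $|t'|_X<r$ and $|t''|_X^\sigma\leq R^2/r$. One short and one long step therefore suffice.
\end{proof}

Let $\Sc_X$ be $\Sc(\R^n)$ with the norms $\|\phi\|_{X,k}=\sum\|\ell_1^w\cdots\ell_j^w\phi\|$. Here $\|\cdot\|$ is the $L^2$ norm, $j\leq k$, and the $\ell_i$ run over the functions $\sigma_t(\cdot-X)$ with $t$ adapted. Let $\gamma_X$ be a normalised Gaussian whose Wigner function is proportional to $\exp(-g_X^\sharp(\cdot-X))$. Put $\Sc_X^0=\tau_X^{-1}\Sc_X$. All these spaces are unitarily equivalent to the standard one. A family of operators between them is $O(M)$ if it is equicontinuous after division by $M$.

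\begin{lemma}\label{lem:packet}
The following statements hold.
\begin{enumerate}
\item If $a=O_X(M)$, then $a^w=O(M)$ on $\Sc_X$. It suffices that, along adapted vectors, the derivatives of $a$ of some order $l$ are $O_X(M)$ and those of lower order are $O(M)$ at the point $X$.
\item Let $m$ be a weight. If $\tau_X^{-1}a^w\tau_X$ and all its $X$-derivatives along $g_X$-unit vectors are $O(m(X))$ on $\Sc_X^0$, then $a\in S(m,g)$.
\item Let $Q$ be continuous on $\Sc$, with $[\sigma_t^w,Q]=O(1)$ on $\Sc_X^0$ for adapted $t$. Then $Q-\langle Q\gamma,\gamma\rangle=O(1)$, where $\gamma=\tau_X^{-1}\gamma_X$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $D_X$ be the function $\Lambda_X$ of the metric $g^\sharp$. Up to constants it lies between two positive powers of $1+|\cdot-X|_X^\sharp$. So $\bigcap_NS(D_X^{-N},g^\sharp)$ is the Schwartz space in adapted coordinates at $X$.

In (1), integration along segments shows that $a/M$ is bounded in some $S(D_X^N,g^\sharp)$. Multiply it by the symbol of the rank one operator $\phi\otimes\gamma_X$.

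In (2), the derivatives in question are $\tau_X^{-1}(\partial_{t_1}\cdots\partial_{t_k}a)^w\tau_X$, and $m(X)\prod|t_i|_X$ is a weight. It is thus enough to prove $|a|\leq Cm$. If $\theta_j^\sharp$ is a partition of unity for $g^\sharp$, then $a\#\theta_j^\sharp$ is $O(m(X_j))$ in the Schwartz space at $X_j$. Sum over $j$ by Lemma \ref{lem:d}.

In (3), let $a_j$ be the annihilation operators of $\gamma$ and $q=\langle Q\gamma,\gamma\rangle$. The vectors $a_jQ\gamma=[a_j,Q]\gamma$ are bounded, and $\sum a_j^*a_j$ is invertible on $\gamma^\perp\cap\Sc$. Hence $(Q-q)\gamma$ is bounded. Since
\[
\tau_v^{-1}Q\tau_v-Q=-i\int_0^1\tau_{sv}^{-1}[\sigma_v^w,Q]\tau_{sv}\,ds,
\]
each norm of $(Q-q)\tau_v\gamma$ grows polynomially in $|v|^\sharp$. Every Schwartz function is a superposition of the $\tau_v\gamma$ with rapidly decreasing coefficients, and the claim follows.
\end{proof}

\subsection{Fourier Integral Operators}
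Let $g_1,g_2$ be H\"ormander metrics on $W_1,W_2$. We denote points of $W_1$ by $X$ and points of $W_2$ by $Y$, and omit the index of the metric when the base point determines it. A smooth map $\chi$ is \emph{tame} if
\[
|\partial_{t_1}\cdots\partial_{t_k}\chi(X)|_{\chi(X)}\leq C_k|t_1|_X\cdots|t_k|_X,\qquad k\geq1.
\]
A function, form or family of operators given on the balls $B_{X_0}$ is a \emph{symbol} if it is bounded together with all its derivatives along $g_{X_0}$-unit vectors. Here forms are evaluated on unit vectors, and operators act on or between $\Sc^0_{X_0}$ and $\Sc^0_{\chi(X_0)}$.

\begin{defin}\label{def:FIO}
An isomorphism $T$ of Schwartz spaces is an \emph{elliptic FIO} associated with the tame map $\chi\colon W_1\to W_2$ if, on each ball $B_{X_0}$, there is a complex \emph{phase} $S$ such that
\[
d\Re S-(\chi^*\lambda-\lambda),\qquad
A(X)=e^{-iS(X)}\tau_{\chi(X)}^{-1}T\tau_X,\qquad A(X)^{-1}
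\]
are symbols.
\end{defin}

Such an operator is a sum of oscillatory integrals. Let $\varrho_j$ be a fixed even bump function with integral $1$ and small support, written in adapted coordinates at $X_j$. Put $p_j(X,s)=\theta_j(X+s)\varrho_j(s)$. Since $\int p_j(X,\cdot-X)\,dX=\theta_j$,
\begin{equation}\label{eq:FIO}
T=\sum_j\int e^{iS_j(X)}\tau_{\chi(X)}A_j(X)\,p_j(X,\cdot)^w\,\tau_X^{-1}\,dX.
\end{equation}
If $(Q,P)=\chi(q,p)$, the kernel of each term has the form
\[
\int e^{i(\widetilde S(q,p)+P\cdot(x-Q)-p\cdot(y-q))}\,a(q,p;x-Q,y-q)\,dq\,dp.
\]
The amplitude $a$ is a symbol with values in a Schwartz space, and $d\Re\widetilde S$ equals $P\,dQ-p\,dq$ up to a symbol.

\begin{prop}\label{prop:converse}
If $T$ and $T^{-1}$ are elliptic FIOs, then $B\mapsto T^{-1}BT$ is an isomorphism $\Psi(1,g_2)\to\Psi(1,g_1)$.
\end{prop}
\begin{proof}
For $b\in S(1,g_2)$, the family
\[
\tau_X^{-1}T^{-1}b^wT\tau_X=A(X)^{-1}b(\chi(X)+\cdot)^wA(X)
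\]
is a symbol by Lemma \ref{lem:packet}(1). Apply Lemma \ref{lem:packet}(2), and argue likewise for $T^{-1}$.
\end{proof}

\section{Symplectic geometry at infinity}\label{sec:geo}

\subsection{Canonical transformations and their quantisation}
In this section both metrics live on $\R^{2n}$, $n\geq2$, and satisfy the \emph{strong uncertainty principle} $h\leq C\langle X\rangle^{-\delta_0}$ for some $\delta_0>0$.

\begin{defin}\label{def:can}
A \emph{canonical transformation at infinity} from $g_1$ to $g_2$ is a symplectomorphism $\chi$ between complements of compact sets such that $\chi$ and $\chi^{-1}$ are tame and tend to infinity at infinity.
\end{defin}

Such a map satisfies $\chi^*g_2\asymp g_1$ and $h_2\circ\chi\asymp h_1$. Temperance gives $h\geq c\langle X\rangle^{-C}$. Therefore $\langle X\rangle$ and $\langle\chi(X)\rangle$ are bounded by powers of each other, and all derivatives of $\chi^{\pm1}$ grow at most polynomially.

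\begin{theo}\label{theo:quant}
For every canonical transformation at infinity $\chi$ there is an isomorphism $\Psi(1,g_2)\to\Psi(1,g_1)$ which, near infinity, sends each symbol $b$ to $b\circ\chi$ modulo $S(h_1^{1/5},g_1)$.
\end{theo}

We carry out the construction for all the forms $\sigma/\hbar$, $0<\hbar\leq1$, and the objects of Section \ref{sec:calc} now refer to this form. The $g_i$ remain H\"ormander metrics with the same constants, and their Planck functions are $\hbar h_i$.

Restrict $\chi$ to $\{|X|>R\}$ for a large $R$. This set is simply connected. So we can choose $S$ with $dS=\chi^*\lambda-\lambda$, and a smooth metaplectic lift $\mu(X)$ of $\chi'(X)$. Let $p=\sum p_j$ and $\zeta=\sum\theta_j$, summed over the cofinite set of $j$ with $B_{X_j}\subset\{|X|>R+2\}$. Put
\[
M_X=e^{iS(X)}\tau_{\chi(X)}\mu(X)\tau_X^{-1},\qquad
T=\int M_X\,p(X,\cdot-X)^w\,dX.
\]
By the polynomial bounds, $T$ and $T^*$ are continuous on $\Sc$.

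\begin{lemma}\label{lem:construct}
Let $a\in S(1,g_1)$ and $b\in S(1,g_2)$. Uniformly in $\hbar$, the symbol of $T^*b^wT$ is $\zeta^2\,b\circ\chi$ modulo $S((\hbar h_1)^{1/5},g_1)$. The symbol of $Ta^wT^*$ is $(\zeta^2a)\circ\chi^{-1}$ modulo $S((\hbar h_2)^{1/5},g_2)$.
\end{lemma}
\begin{proof}
By \eqref{eq:weyl} and the choice of $S$,
\[
M_X^{-1}\partial_tM_X=i\,q_{X,t}(\cdot-X)^w,\qquad
q_{X,t}(s)=\pm\tfrac12\sigma(\chi's,\chi''(t,s)).
\]
Since $\chi$ is symplectic, $\sigma(\chi's,\chi''(t,s'))$ is symmetric in its three arguments. Together with its derivatives it is $O(|s|^\sigma|t|\,|s'|)$. By \eqref{eq:min}, the coefficients of $q_{X,t}$ in adapted coordinates are $O(|t|_X)$. In particular $\mu$ is a symbol.

For $|X|>R+1$ define $A(X)$ as in Definition \ref{def:FIO}. Then
\begin{equation}\label{eq:A}
\mu(X)^{-1}A(X)=\int\Gamma(X,u)\,p(X+u,\cdot-u)^w\,du,\quad
\Gamma(X,u)=\tau_X^{-1}M_X^{-1}M_{X+u}\tau_X.
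\end{equation}
Write $H=\hbar h_1(X)$. We may assume that $H$ is small, since otherwise $(X,\hbar)$ stays in a compact set.

First let $|u|^\sharp\leq H^{-1/10}$. The path $s\mapsto\Gamma(X,su)$, $0\leq s\leq1$, is generated by the polynomials $q_{X+su,u}(\cdot-su)$. These have degree two, and their coefficients are $O(H^{1/2}(1+|u|^\sharp)^3)=O(H^{1/5})$. Thus $\Gamma(X,u)$ is within $O(H^{1/5})$ of the identity in the inhomogeneous metaplectic group, and so also as an operator on $\Sc_X^0$. The factor $p(X+u,\cdot-u)$ is a bump function centred at $u$, so its quantisation is $O((1+|u|^\sharp)^{-N})$ for every $N$.

For the remaining $u$, the quantities $\hbar^{-1}$, $\langle X\rangle$ and $\langle X+u\rangle$ are bounded by powers of $|u|^\sharp$. The rapid decay of the last factor therefore makes their contribution $O(H^\infty)$.

All these estimates persist for adjoints, and under differentiation in $X$ at fixed $u$. Since $\int p(X+u,s-u)\,du=\zeta(X+s)$, we obtain
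\[
A(X)=\mu(X)\bigl(\zeta(X)+O(H^{1/5})\bigr).
\]
The estimate for large $u$ also shows that $T=O(\hbar^\infty)$ on $\Sc_X$ for $|X|\leq R+3/2$. Likewise $T^*=O(\hbar^\infty)$ on $\Sc_Y$ for $Y\notin\chi(\{|X|>R+3/2\})$. Now apply Lemma \ref{lem:packet} to $A^*b(\chi(X)+\cdot)^wA$ and $A\,a(X+\cdot)^wA^*$.
\end{proof}

\subsection{Vanishing of the index}
By Lemma \ref{lem:construct}, $T$ is bounded on $L^2$, and $k=1-T^*T$ and $k'=1-TT^*$ have symbols of weight $\langle X\rangle^{-\delta_0/5}$. Hence $T$ is Fredholm. For large $N$,
\begin{equation}\label{eq:ind}
\ind T=\Tr k^N-\Tr k'^N.
\end{equation}

We shall use the algebraic index theorem \cite{Fe,NT}. A star product on a closed symplectic manifold $(M^{2n},\omega)$ has a trace which equals $(2\pi\hbar)^{-n}\int$ in every Moyal chart. It also has a characteristic class $\theta\in\hbar^{-1}H^2(M)[[\hbar]]$, compatible with restriction and equal to $[\omega]/2\pi\hbar$ for the Moyal product. The theorem states that $\Tr1=\int_M\hat A(M)e^\theta$.

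\begin{lemma}\label{lem:index}
The operator $T$ has index zero.
\end{lemma}
\begin{proof}
By dominated convergence, \eqref{eq:ind} is continuous in $\hbar$. It is therefore constant, and we may let $\hbar\to0$.

Rescale $u$ and the variable of the symbols in \eqref{eq:A} by $\sqrt\hbar$. Locally uniformly in $X$, Taylor's formula expands $A(X)$ in powers of $\sqrt\hbar$. For the standard Gaussian $\gamma$, it follows that
\[
\langle A^*b(\chi(X)+\sqrt\hbar\,\cdot)^wA\gamma,\gamma\rangle
\]
has an expansion whose coefficients are differential operators applied to $b$. Only integer powers of $\hbar$ occur: the $\varrho_j$ are even, so changing the sign of $\sqrt\hbar$ amounts to conjugation with the parity operator. The displayed function is $e^{\hbar\Delta/4}$ applied to the symbol of $T^*b^wT$. Hence this symbol has an expansion of the same kind.

Let $P=\sum_{j<N}k^jT^*$, so that $1-PT=k^N$ and $1-TP=k'^N$. Choose $R'$ with $\zeta=1$ on $\Omega=\{|X|>R'\}$. On $\Omega$ and $\chi(\Omega)$, these remainders have symbols $O((\hbar h_i)^{N/5})$. Letting $N\to\infty$, the expansions of $Pb^wT$ therefore define an isomorphism of formal Moyal algebras
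\[
\alpha\colon C^\infty(\chi(\Omega))[[\hbar]]\to C^\infty(\Omega)[[\hbar]],\qquad \alpha(b)=b\circ\chi+O(\hbar),
\]
given by differential operators.

Take $f_2\in C_c^\infty$ equal to $1$ outside $\chi(\{|X|>R'+1\})$. The series $f_1=1-\alpha(1-f_2)$ has compact support. For large $N$ we have $\Tr((1-f_2^w)k'^N)=o(1)$. By \eqref{eq:ind} and the cyclicity of the trace,
\begin{equation}\label{eq:ind2}
\begin{aligned}
\ind T&=\Tr\bigl(1-P(1-f_2^w)T\bigr)-\Tr f_2^w+o(1)\\
&=(2\pi\hbar)^{-n}\Bigl(\int f_1-\int f_2\Bigr)+o(1),
\end{aligned}
\end{equation}
where $f_1$ is truncated after order $\hbar^n$. In the second line we used that the symbol of $k^N+Pf_2^wT$ is $O((\hbar h_1)^{N/5})$ outside a compact set.

Choose $R''$ so that $f_1$ is supported in $\{|X|<R''\}$, and embed a slightly larger ball in a flat torus $\mathbb T$. Let $D$ be the complement of $\chi(\{|X|\geq R''\})$. Glue $D$ to $\mathbb T\setminus\{|X|\leq R'\}$ by $\chi$, and glue their Moyal products by $\alpha$. This gives a closed symplectic manifold $M$ with a star product. In its algebra $1=(1-f_1)+f_2$, so
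\[
\Tr1=(2\pi\hbar)^{-n}\Bigl(\vol\mathbb T-\int f_1+\int f_2\Bigr).
\]

The domain $D$ is bounded by an embedded sphere and is therefore acyclic. Hence restriction to $M\setminus D$ is injective on cohomology in degrees below $2n$. As $n\geq2$, we get $\theta=[\omega]/2\pi\hbar$, and all Pontryagin classes below the top degree vanish. The signature of $M$ equals that of $\mathbb T$, namely zero. By the signature theorem the top Pontryagin class vanishes too, so $\hat A(M)=1$. Finally $\vol M=\vol\mathbb T$ by Stokes' theorem, because $\chi^*\lambda-\lambda$ is exact. The algebraic index theorem now yields $\int f_1=\int f_2$, and \eqref{eq:ind2} gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:quant}]
Take $\hbar=1$. The kernels of $T$ and $T^*$ are fixed by all powers of $k$ and $k'$, respectively, so they consist of Schwartz functions. By Lemma \ref{lem:index} we can make $T$ invertible on $L^2$ by adding an operator with kernel in $\Sc$. Now $T^*T$ and $TT^*$ belong to $1+\Psi(h_i^{1/5},g_i)$. They have parametrices of the same form modulo operators with kernel in $\Sc$, so their inverses have this form as well. Since $T^{-1}=(T^*T)^{-1}T^*=T^*(TT^*)^{-1}$, Lemma \ref{lem:construct} shows that $B\mapsto T^{-1}BT$ is the required isomorphism.
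\end{proof}

\section{Algebra isomorphisms}\label{sec:iso}

\subsection{Statement and auxiliary results}
We return to arbitrary H\"ormander metrics $g_i$ on $W_i=\R^{2n_i}$.

\begin{theo}[Characterisation of isomorphisms]\label{theo:main}
Let $\imath\colon\Psi(1,g_2)\to\Psi(1,g_1)$ be an isomorphism of complex algebras. Then $n_1=n_2$ and
\[
\imath(B)=T^{-1}BT,
\]
where $T$ and $T^{-1}$ are elliptic FIOs and $T$ is unique up to a scalar. The map $\chi$ associated with $T$ can be chosen with the following properties.
\begin{enumerate}
\item $h_2\circ\chi\asymp h_1$, and $T^{-1}\Psi(m,g_2)T=\Psi(m\circ\chi,g_1)$ for every weight $m$.
\item For some $\eps>0$, $\chi$ restricts to a symplectomorphism with tame inverse between open sets containing $\{h_1<\eps\}$ and $\{h_2<\eps\}$.
\item For $b\in S(m,g_2)$ and every $\kappa<1$, the symbol of $T^{-1}b^wT$ equals $b\circ\chi$ modulo $S(h_1^\kappa\,m\circ\chi,g_1)$.
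\end{enumerate}
\end{theo}

Proposition \ref{prop:converse} is the converse.

\begin{rem}
The complex phase and the restriction $\kappa<1$ account for operators of variable order. In the Shubin calculus, for example, conjugation with an invertible operator with leading symbol $\langle X\rangle^{f(X)}$, where $f$ is a real symbol of order zero, adds an imaginary term of size $\{f,b\}\log\langle X\rangle$ to a real symbol $b$.
\end{rem}

The proof occupies this and the next three subsections. Its first step is Eidelheit's argument \cite{Ei}, as in \cite{DS,Co}.

\begin{lemma}\label{lem:spatial}
There is a map $T$, unique up to a scalar, such that $T$ and $T^*$ are isomorphisms of Schwartz spaces and $\imath(B)=T^{-1}BT$. Moreover $\imath$ and $\imath^{-1}$ are continuous.
\end{lemma}
\begin{proof}
Each algebra $\Psi$ contains the operators $u\otimes v=\langle\cdot,v\rangle u$ with $u,v\in\Sc$. Hence its nonzero idempotents $P$ with $P\Psi P=\C P$ are exactly the $u\otimes v$ with $\langle u,v\rangle=1$. Take two of them with $\imath(u_2\otimes v_2)=u_1\otimes v_1$. The formulas
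\[
V(Bu_2)=\imath(B)u_1,\qquad V'(B^*v_2)=\imath(B)^*v_1
\]
define bijections of Schwartz spaces. They satisfy $VB=\imath(B)V$ and $\langle Vu,V'v\rangle=\langle u,v\rangle$. By the closed graph theorem they are continuous. Put $T=V^{-1}$. The identity $\langle\imath(B)u,v\rangle=\langle BTu,T^{*-1}v\rangle$ shows that $\imath$ has closed graph. Uniqueness holds because an operator commuting with all $u\otimes v$ is scalar.
\end{proof}

For every tempered distribution $b$ on $W_2$ we define $\Phi(b)$ by $\Phi(b)^w=T^{-1}b^wT$.

\subsection{Preservation of the order}
Fix a family $\vartheta_X$, bounded in $S(1,g_1)$, with support in $B_X$ and $\vartheta_X(X)=1$. The supremum of $|\Phi^{-1}\vartheta_X|$ is bounded below. Otherwise, by interpolation, $\Phi^{-1}\vartheta_X$ would tend to zero in $S(1,g_2)$ along a sequence. We can thus choose points $\chi_0(X)\in W_2$ with
\begin{equation}\label{eq:chi0}
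|(\Phi^{-1}\vartheta_X)(\chi_0(X))|\geq c>0.
\end{equation}

\begin{lemma}\label{lem:A}
Let $b_\nu$ be bounded in $S(1,g_2)$ and vanish on $\{d(\chi_0(X_\nu),\cdot)\leq R_\nu\}$, where $R_\nu\to\infty$. Then $\Phi(b_\nu)\to0$ in $S(\Lambda_{X_\nu},g_1)$.
\end{lemma}
\begin{proof}
We suppress $\nu$ and put $Y=\chi_0(X)$. Call a sequence \emph{moderate} if it is bounded in some $S(\Lambda_X^N,g_1)$, and \emph{null} if it tends to zero in such a space. Write $\equiv$ for equality modulo null sequences. By interpolation, a sequence bounded in $S(\Lambda_X^N,g_1)$ is null exactly when it tends to zero uniformly on $\{d(X,\cdot)\leq R'\}$ for each fixed $R'$. It then tends to zero in $S(\Lambda_X^{N+1},g_1)$. The null sequences form an ideal among the moderate ones. Any sequence $\partial$ of derivatives along $g_X$-unit vectors is a derivation of the quotient.

\emph{Slowly varying cut-offs.} Let $L=\lfloor R^{1/3}\rfloor$ and $[s]=\min(1,\max(0,s))$. For $1\leq k\leq L$ put
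\[
p_k=\sum_j\bigl[d(Y,Y_j)/L-k\bigr]\theta_j.
\]
For every $Y'$, the function $p_k$ differs from a constant by $O(1/L)$ in $S(\Lambda_{Y'},g_2)$. Evaluating at $Y'$, we find for bounded $b\in S(1,g_2)$ that
\begin{equation}\label{eq:central}
p_k\#b-p_kb\quad\text{and}\quad b\#p_k-p_kb\quad\text{are }O(1/L)\text{ in }S(1,g_2).
\end{equation}
The functions $p_k-p_k^2$ have supports with bounded overlap. Their linear combinations with unimodular coefficients are therefore bounded in $S(1,g_2)$, whence $\sum_k|\Phi(p_k-p_k^2)|\leq C$ pointwise. Average this against the probability measure proportional to $(1+|X'-X|_X)^{-2n_1-1}dX'$. For some $k$, the mean of $|\Phi(p_k-p_k^2)|$ is $O(1/L)$. Since its derivatives are bounded, this sequence is null.

\emph{A central idempotent.} For this $k$ put $p=p_k$ and $P=\Phi(p)$. By \eqref{eq:central}, $P\#P\equiv P$, and $[P,a]\equiv0$ for $a$ bounded in $S(1,g_1)$. The latter extends to all moderate $a$. Indeed, if $a$ is bounded in $S(\Lambda_X^N,g_1)$, cutting it off at distance $R'$ from $X$ changes it by $O(e^{-R'})$ in $S(\Lambda_X^{N+1},g_1)$. Consequently $\partial P\equiv2P\#\partial P$. Multiplication by $P$ gives $P\#\partial P\equiv0$, and so $\partial P\equiv0$. Integrating along the segments of a chain, we get $P\equiv P(X)$. Hence $P(X)^2-P(X)\to0$.

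\emph{Conclusion.} Suppose $P(X)\to1$ along a subsequence. Then $\vartheta_X\#(1-P)\to0$ in $S(1,g_1)$, and so $(\Phi^{-1}\vartheta_X)\#(1-p)\to0$. As $p(Y)=0$, this contradicts \eqref{eq:chi0} and \eqref{eq:central}. Thus $P\equiv0$. Finally $b=bp=b\#p+O(1/L)$ for large $R$, so $\Phi(b)\equiv\Phi(b)\#P\equiv0$.
\end{proof}

\begin{lemma}\label{lem:B}
There is $C_0$ such that $d(\chi_0(X),\chi_0(X'))\leq C_0\,d(X,X')$.
\end{lemma}
\begin{proof}
Let $\psi_X$ be the sum of the $\theta_j$ with $d(\chi_0(X),Y_j)\leq R$. By Lemma \ref{lem:A}, $\Phi(\psi_X)\to1$ in $S(\Lambda_X,g_1)$ as $R\to\infty$, uniformly in $X$. Fix $R$ so large that
\begin{equation}\label{eq:psi}
\Phi(\psi_X)(X),\qquad(\vartheta_X\#\Phi(\psi_X))(X),\qquad
\langle\Phi(\psi_X)^w\gamma_X,\gamma_X\rangle
\end{equation}
are all within $1/4$ of $1$. It suffices to estimate $D=d(\chi_0(X),\chi_0(X'))$ for a single step $(X,X')$. For a short step, Lemma \ref{lem:A} would make $\Phi(\psi_{X'})(X')$ small if $D$ were large. So $D\leq C$.

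For a long step put $t=X'-X$ and $K=2+|t|_X^\sigma$. Normalise Lebesgue measure by $g_X$, and let
\[
E=\vartheta_X\#\Phi(\psi_X),\qquad E'=\Phi(\psi_{X'}),\qquad J=E'(\cdot+t)\,E.
\]
Then $|J(X)|\geq1/2$ and $E$ is localised at $X$. As in Lemma \ref{lem:d}(3), the derivatives of $J$ of order at most $2n_1+1$ along $g_X$-unit vectors have $L^1$ norm at most $K^C$. By Fourier inversion there is $u$ with $|u|_X^\sigma\leq K^C$ and $|\int e_uJ|\geq K^{-C}$.

Let $v=u/2+t$, $v'=u/2-t$ and $F=E'\#e_v\#E$. From \eqref{eq:weyl} and $\int a\#b=\int ab$ we get
\[
\int|F|\geq\Bigl|\int e_{v'}F\Bigr|=\Bigl|\int(e_{v'}\#E')(e_v\#E)\Bigr|=\Bigl|\int e_uJ\Bigr|\geq K^{-C}.
\]
On the other hand, Lemma \ref{lem:d}(3) gives $|F|\leq K^{C_N}\Lambda_X^{-N}$. We also have
\[
F=\Phi\bigl(\psi_{X'}\#\Phi^{-1}(e_v\#\vartheta_X)\#\psi_X\bigr).
\]
The outer factors are bounded with the weights $\Lambda_{\chi_0(X')}^{-1}$ and $\Lambda_{\chi_0(X)}^{-1}$, whose product is at most $e^{-D}$. Hence $|F|\leq K^Ce^{-D}$. Integrating the geometric mean of these two bounds gives $K^{-C}\leq K^Ce^{-D/2}$. Thus $D\leq C\log K$.
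\end{proof}

\begin{prop}\label{prop:order}
The map $\Phi$ is continuous from $S(m,g_2)$ to $S(m\circ\chi_0,g_1)$, with bounds depending only on the exponent of $m$. For $Y=\chi_0(X)$, the maps $\Phi^{\pm1}$ exchange the conditions $O_Y(1)$ and $O_X(1)$, as well as localisation at $Y$ and at $X$. Moreover $h_2(Y)\asymp h_1(X)$.
\end{prop}
\begin{proof}
Let $\mathcal B\subset S(1,g_2)$ be a bounded set containing all partial sums of the $\theta_j$. Let $\beta(R)$ be the supremum of $|\Phi(b)(X)|$ over all $X$ and all $b\in\mathcal B$ vanishing on $\{d(\chi_0(X),\cdot)\leq R\}$. By Lemma \ref{lem:A}, $\eps(R)=\beta(R)+e^{-R}$ decreases to zero. We claim that $\beta(R)=O(e^{-NR})$ for every $N$.

Let $q$ be the sum of the $\theta_j$ with $d(Y,Y_j)>2R+1$. By Lemma \ref{lem:B}, $|\Phi(q)|\leq\beta(R)$ where $C_0d(X,\cdot)\leq R$. Hence $|\Phi(q)|\leq C\eps(R)\Lambda_X^{C_0}$ everywhere, and interpolation gives $\Phi(q)=O_X(\eps(R)^{1/2})$.

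Suppose $b\in\mathcal B$ vanishes on $\{d(Y,\cdot)\leq3R\}$. Then $b$ is $O(e^{-3NR})$ in $S(\Lambda_Y^N,g_2)$, while $1-q$ is $O(e^{2NR})$ in $S(\Lambda_Y^{-N},g_2)$. So $b\#(1-q)$, and with it $b-b\#q^{\#2N}$, is $O(e^{-NR})$ in $S(1,g_2)$. Applying $\Phi$ and evaluating at $X$, we obtain
\begin{equation}\label{eq:improve}
\beta(3R)\leq C_N\,\eps(R)^N\qquad\text{for all }N.
\end{equation}
With $N=4$ this gives $\eps(3R)\leq2\eps(R)^3$ for large $R$. By iteration $\eps(R)\leq Ce^{-cR}$ for some $c>0$. Inserting this in \eqref{eq:improve} proves the claim.

For $b$ bounded in $S(m,g_2)$, the claim yields
\[
|\Phi(\theta_jb)|\leq C_N\,m(Y_j)\,(\Lambda_{Y_j}\circ\chi_0)^{-N}.
\]
The right side is a weight by Lemma \ref{lem:B}, so interpolation gives the same bounds for all derivatives. Summation over $j$ proves the first assertion.

The same applies to $\Phi^{-1}$, with a map $\tilde\chi_0$. Since $\vartheta_X$ is bounded in $S(\Lambda_X^{-1},g_1)$, \eqref{eq:chi0} forces $d(X,\tilde\chi_0\chi_0(X))\leq C$. Similarly $d(Y',\chi_0\tilde\chi_0(Y'))\leq C$ for all $Y'$. Thus $\chi_0$ and $\tilde\chi_0$ are quasi-isometries, inverse up to bounded distance. This gives the second assertion.

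Finally, there are affine functions $z,z'=O_X(1)$ with $[z,z']=ih_1(X)$. This constant equals $[\Phi^{-1}z,\Phi^{-1}z']=O_Y(h_2(Y))$. Hence $h_1(X)\leq Ch_2(Y)$, and the reverse inequality is proved in the same way.
\end{proof}

\subsection{The canonical transformation}
Define $Z\colon W_1\to W_2\otimes\C$ and $\chi$ by
\[
\sigma(v,Z)=Z_v:=\Phi(\sigma_v),\qquad\chi=\Re Z.
\]
Throughout this subsection $Y=\chi_0(X)$. Vectors $t\in W_1$ are measured at $X$, and vectors $v\in W_2$ at $Y$.

\begin{lemma}\label{lem:Z}
The following estimates hold:
\begin{gather}
Z_v-\sigma(v,Y)=O_X(|v|^\sigma),\qquad\partial_tZ_v=O_X(|t|^\sigma|v|),\label{eq:Z1}\\
\partial_tZ_v=O_X(|t|^\sharp|v|^\sharp),\qquad
\partial_t\partial_{t'}Z_v=O_X(|t|^\sharp|t'|^\sharp|v|).\label{eq:Z2}
\end{gather}
\end{lemma}
\begin{proof}
We have $\sigma_v-\sigma(v,Y)=O_Y(|v|^\sigma)$, so the first estimate follows from Proposition \ref{prop:order}. Its analogue for $\Phi^{-1}$ gives $\partial_v\Phi^{-1}\sigma_t=O_Y(|t|^\sigma|v|)$. By \eqref{eq:weyl},
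\[
\partial_tZ_v=-i\Phi([\Phi^{-1}\sigma_t,\sigma_v])=-\Phi(\partial_v\Phi^{-1}\sigma_t),
\]
which proves the second estimate. A derivative $\partial_t$ turns $O_X(M)$ into $O_X(|t|M)$. Hence \eqref{eq:Z2} follows from \eqref{eq:Z1} and \eqref{eq:min} for adapted vectors, and then in general by linearity.
\end{proof}

If $\imath$ preserves adjoints, $Z$ is real and $T$ is a multiple of a unitary operator. The next two lemmata replace these facts in the general case. Put $V(v)=T^{-1}\tau_vT$.

\begin{lemma}\label{lem:weak}
There is $k$ such that $\|V(v)\phi\|\leq C(1+|v|^\sigma)^k\|\phi\|_{X,k}$.
\end{lemma}
\begin{proof}
Let $K=2+|v|^\sigma$. If $a$ is localised at $X_i$, then $V(v)a^w=\Phi(e_v\#\Phi^{-1}a)^w$. By Proposition \ref{prop:order} and Lemma \ref{lem:d}(3), its $L^2$ operator norm is $O((K\Lambda_X(X_i))^C)$.

Write $\phi=\sum_{i,j}\theta_i^w\theta_j^w\phi$. For each $N$, the symbol $\Lambda_{X_i}(X_j)^N\theta_i\#\theta_j$ is localised at $X_i$. Also $\|\theta_j^w\phi\|\leq C\Lambda_X(X_j)^{-N}\|\phi\|_{X,k}$ for some $k=k(N)$, by Lemma \ref{lem:packet}(1). Therefore
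\[
\|V(v)\theta_i^w\theta_j^w\phi\|\leq C_N(K\Lambda_X(X_i))^C
\bigl(\Lambda_{X_i}(X_j)\Lambda_X(X_j)\bigr)^{-N/2}\|\phi\|_{X,k}.
\]
This is summable when $N$ is large.
\end{proof}

\begin{lemma}\label{lem:im}
There are $\delta>0$ and $k'$ such that the following holds.
\begin{enumerate}
\item If $v$ is adapted, then $\sigma(v,Z(X+\cdot)-\chi(X))^w=\sigma(v,\chi'(X)\,\cdot)^w+O(|v|^\delta)$ on $\Sc_X^0$.
\item $\Im Z_v=O_X(|v|^\sharp)$ for all $v$.
\item $\|V(v)\phi\|\leq C(1+|v|^\sharp)^{k'}\|\phi\|_{X,k'}$ for all $v$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $v$ be adapted, $\eta=|v|$ and $y=\Im Z_v(X)$. Changing the sign of $v$, we may assume $y\leq0$.

We begin with a remark. Suppose that $|y|\leq C\eta^a$ for all $X$ and all adapted $v$, where $|a|\leq1$. Expanding in adapted bases, we find at every point and for every vector $v$ that $|\Im Z_v|$ is at most $C(|v|^\sharp)^{1-a}|v|^a$ if $a\geq0$, and at most $C(|v|^\sharp)^{1+a}(|v|^\sigma)^{-a}$ if $a\leq0$. For our fixed $v$ this gives $|\Im Z_v|\leq C\eta^a\Lambda_X^C$. Interpolation with \eqref{eq:Z1} then yields
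\begin{equation}\label{eq:upgrade}
\Im Z_v=O_X(\eta^{a'})\qquad\text{for every }a'<a.
\end{equation}

\emph{A first bound.} The operator $F=(Z_v-Z_v(X))^w$ is $O(1)$ on $\Sc_X$, by \eqref{eq:Z2} and Lemma \ref{lem:packet}(1). The group $U(s)=e^{-isZ_v(X)}V(sv)$ satisfies $U'=iUF$. By Lemma \ref{lem:weak},
\begin{equation}\label{eq:U}
\|U(s)\phi\|\leq Ce^{-s|y|}(1+s/\eta)^k\|\phi\|_{X,k},\qquad s\geq0.
\end{equation}
If $|y|\geq1$, repeated integration by parts gives
\[
\gamma_X=\frac{1}{(2k-1)!}\int_0^\infty s^{2k-1}U(s)(iF)^{2k}\gamma_X\,ds.
\]
Hence $1\leq C|y|^{-2k}\eta^{-k}$. In all cases $|y|\leq C\eta^{-1/2}$, and \eqref{eq:upgrade} gives $\Im Z_v=O_X(\eta^{-3/5})$. With \eqref{eq:Z1} we obtain, for adapted $t$,
\[
|\partial_t\Im Z_v(X)|\leq C\min(\eta^{-3/5}|t|,\ \eta|t|^\sigma)\leq C\eta^{1/5}.
\]
The second derivatives of $Z_v$ along adapted vectors are $O_X(\eta)$. By Lemma \ref{lem:packet}(1),
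\begin{equation}\label{eq:FLG}
F=L+G,\qquad L=\sigma(v,\chi'(X)(\cdot-X))^w,\qquad G=O(\eta^{1/5})\text{ on }\Sc_X.
\end{equation}

\emph{The improved bound.} The unitary operator $E(s)=e^{isL}$ is a phase space translation of $g^\sharp$-length $O(|s|)$, up to a scalar. We iterate Duhamel's formula
\[
U(s)=E(s)+i\int_0^sU(s')GE(s-s')\,ds'
\]
$5(k+1)$ times. For all real $s$ this gives
\begin{equation}\label{eq:dyson}
U(s)=E(s)+K_1(s)+\int_0^sU(s')K_2(s-s')\,ds'.
\end{equation}
Here $K_1=O(\eta^{1/5})$ and $K_2=O(\eta^{k+1})$ on $\Sc_X$, with bounds polynomial in $|s|$. By \eqref{eq:U},
\[
\|U(s)\gamma_X\|\geq1-C\eta^{1/5}(1+s)^C,\qquad s\geq0.
\]
Take $s=\eta^{-2\delta}$ with a small fixed $\delta\in(0,1/5)$. For small $\eta$ the right side exceeds $1/2$, and \eqref{eq:U} yields $s|y|\leq C\log(1/\eta)$. Thus $|y|\leq C\eta^\delta$. For $\eta$ bounded below this follows from \eqref{eq:Z1}. Now \eqref{eq:FLG} gives (1), and \eqref{eq:upgrade} gives (2).

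\emph{Proof of (3).} Order the adapted vectors $v_j$ so that $\eta_1\geq\eta_2\geq\cdots$. We argue by induction on $j$ for $v=v'+sv_j$, where $v'$ lies in the span of $v_1,\dots,v_{j-1}$. Then $|v|^\sigma\leq|v|^\sharp/\eta_j$. If $|s|\geq\eta_j^{-\delta}$, this is bounded by a power of $|v|^\sharp$, and Lemma \ref{lem:weak} applies.

Otherwise $s\Im Z_{v_j}(X)$ is bounded. For $|s'|\leq|s|$, the operators $V(v'+s'v_j)$ and $V(v')U(s')$ then agree up to a scalar of modulus $\asymp1$. Insert \eqref{eq:dyson} in $V(v')U(s)$. The first two terms are controlled by the inductive hypothesis. In the integral, the loss $\eta_j^{-k}$ from Lemma \ref{lem:weak} is absorbed by $K_2$.
\end{proof}

\begin{prop}\label{prop:packets}
Put $\mm(X)=\|T\gamma_X\|$. Then $d(\chi(X),\chi_0(X))\leq C$, the map $\chi$ is tame, and
\[
T=O(\mm(X))\colon\Sc_X\to\Sc_{\chi(X)},\qquad
T^{-1}=O(\mm(X)^{-1})\colon\Sc_{\chi(X)}\to\Sc_X.
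\]
If $\tilde\chi$ is the map obtained from $\Phi^{-1}$, then $\tilde\chi\chi-\mathrm{id}$ and $\chi\tilde\chi-\mathrm{id}$ have bounded $g^\sharp$-length. Finally, $n_1=n_2$.
\end{prop}
\begin{proof}
For $u$ adapted at $Y$ put $F_u=\sigma(u,Z-\chi(X))^w$. By \eqref{eq:Z2} and Lemma \ref{lem:im}(2), $F_u$ and $F_u^*$ are $O(1)$ on $\Sc_X$. We have $[F_u,V(v)]=\sigma(u,v)V(v)$. Using this repeatedly, we improve Lemma \ref{lem:im}(3) to
\[
|\langle\tau_vT\phi,T^{*-1}\phi'\rangle|\leq
C_N(1+|v|^\sharp)^{-N}\|\phi\|_{X,k}\|\phi'\|_{X,k},\qquad k=k(N).
\]
By Moyal's identity, the $L^2(dv)$ norm of the left side is a constant times $\|T\phi\|\,\|T^{*-1}\phi'\|$. Since $\mm(X)\|T^{*-1}\gamma_X\|\geq1$, it follows that
\[
\|T\phi\|\leq C\mm(X)\|\phi\|_{X,k},\qquad
\|T^{*-1}\phi\|\leq C\mm(X)^{-1}\|\phi\|_{X,k}.
\]
The operators $T$ and $T^{*-1}$ intertwine $F_u$ and $F_u^*$, respectively, with $\sigma_u(\cdot-\chi(X))^w$. So these bounds extend to all Schwartz norms centred at $\chi(X)$ and adapted to $g_Y$.

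In particular, let $\omega$ be the cross-Wigner function of $T\gamma_X$ and $T^{*-1}\gamma_X$, defined by
\begin{equation}\label{eq:omega}
\int b\,\omega=\langle\Phi(b)^w\gamma_X,\gamma_X\rangle.
\end{equation}
It is bounded in the Schwartz space in $g_Y$-adapted coordinates centred at $\chi(X)$. By \eqref{eq:psi}, $|\int\psi_X\omega|\geq3/4$. Hence the support of $\psi_X$ comes within bounded $g_Y^\sharp$-distance of $\chi(X)$. Lemma \ref{lem:sharp} gives $d(Y,\chi(X))\leq C$. We may now replace $\chi_0$ by $\chi$ in all estimates, and $\chi$ is tame by \eqref{eq:Z1}.

Apply the same argument to $\Phi^{-1}$ at the point $\chi(X)$. For some $\tilde\mm$, the maps $T^{-1}/\tilde\mm$ and $\tilde\mm T^*$ are $O(1)$ from $\Sc_{\chi(X)}$ to $\Sc_{\tilde\chi\chi(X)}$. In the latter space $\gamma_X$ is therefore both $O(\mm\tilde\mm)$ and $O(1/(\mm\tilde\mm))$. So $\mm\tilde\mm\asymp1$, and taking first moments gives $|\tilde\chi\chi(X)-X|^\sharp\leq C$. This proves the bound for $T^{-1}$. The statement about $\chi\tilde\chi$ follows by symmetry.

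The $d$-bounded sets are the bounded sets. Thus $\chi$ and $\tilde\chi$ are proper, and the linear homotopy from $\tilde\chi\chi$ to the identity is proper. It follows that $H_c^{2n_1}(W_2)\neq0$, that is, $n_1=n_2$.
\end{proof}

\subsection{The phase and the proof of the characterisation}
Put $T(X)=\tau_{\chi(X)}^{-1}T\tau_X$. By \eqref{eq:weyl},
\begin{equation}\label{eq:dT}
T(X)^{-1}\partial_tT(X)=i\,r_t(X,\cdot)^w+i\alpha(t),
\end{equation}
where
\begin{align*}
r_t(X,s)&=\sigma(t,s)-\sigma\bigl(\chi'(X)t,\,Z(X+s)-Z(X)\bigr),\\
\alpha(t)&=(\chi^*\lambda-\lambda)(t)-i\sigma(\chi't,\Im Z).
\end{align*}

\begin{lemma}\label{lem:phase}
$T$ is an elliptic FIO associated with $\chi$. Its phases satisfy $|e^{iS}|\asymp\mm$, and the forms $dS-\alpha$ and $\chi^*\sigma-\sigma$ are symbols.
\end{lemma}
\begin{proof}
Work on a ball $B_{X_0}$. Let $t,t'$ be unit vectors, let $v$ be adapted at $\chi(X_0)$, and let $\gamma$ be the centred Gaussian of $\Sc^0_{\chi(X_0)}$. The family
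\[
C_v(X)=T(X)^{-1}\sigma_v^wT(X)=\sigma(v,Z(X+\cdot)-\chi(X))^w
\]
is a symbol, by \eqref{eq:Z2}, Lemma \ref{lem:im}(2) and Lemma \ref{lem:packet}(1). Write
\[
(\partial_tT(X))T(X)^{-1}=q(t)+Q_t,
\]
with $q(t)$ scalar and $\langle Q_t\gamma,\gamma\rangle=0$. For a family $C(X)$ put $\widehat C=T(X)C(X)T(X)^{-1}$. Then
\[
[\sigma_v^w,Q_t]=\widehat{\partial_tC_v},\qquad
\partial_{t'}\widehat C=\widehat{\partial_{t'}C}+[Q_{t'},\widehat C].
\]
By Proposition \ref{prop:packets}, $\widehat C$ is $O(1)$ if and only if $C$ is. If the derivatives of the $Q_t$ of order less than $l$ are bounded, these identities bound the derivatives of order $l$ of $[\sigma_v^w,Q_t]$. Lemma \ref{lem:packet}(3) then bounds those of $Q_t$. By induction $Q_t$ is a symbol, and hence so is
\[
T(X)^{-1}Q_tT(X)=i\,r_t^w+i\alpha(t)-q(t).
\]
By \eqref{eq:Z2} and Lemma \ref{lem:packet}(1), $r_t^w$ becomes a symbol once the part of $r_t$ linear in $s$ is removed. That part has expectation zero in a centred Gaussian. Hence $i\alpha-q$ is a symbol.

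The equality of mixed derivatives of $T(X)$ gives
\[
dq(t,t')=[Q_t,Q_{t'}]-\partial_tQ_{t'}+\partial_{t'}Q_t,
\]
so $dq$ is a symbol. By the Poincar\'e lemma, $q=i\,dS+q'$ with $q'$ a symbol. We normalise $S$ by $|e^{iS(X_0)}|=\mm(X_0)$. The operator $A=e^{-iS}T(X)$ satisfies $\partial_tA=(q'(t)+Q_t)A$. It is a scalar multiple of $T(X)/\mm(X)$, which is bounded with bounded inverse. For the centred Gaussian $\gamma'$ of $\Sc^0_{X_0}$ we therefore have
\[
\|\partial_tA\gamma'\|\leq C|e^{-iS}|\mm\asymp\|A\gamma'\|.
\]
Gronwall's inequality gives $|e^{iS}|\asymp\mm$ on the ball. So $A$ and $A^{-1}$ are symbols. The form $dS-\alpha$ is a symbol, and the differential of its real part is $\sigma-\chi^*\sigma$.
\end{proof}

\begin{lemma}\label{lem:egorov}
Statement (3) of Theorem \ref{theo:main} holds for $\chi=\Re Z$.
\end{lemma}
\begin{proof}
Write $h=h_1(X)$. We first show that $|\Im Z(X)|_{\chi(X)}\leq Ch^\kappa$ for every $\kappa<1$. We may assume that $h$ is small.

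For $|t|_X^\sigma=1$ consider $f(s)=\Im S(X+st/h)$ on $|s|<r$. Proposition \ref{prop:packets} gives $\mm(X')\leq C\mm(X)(2+|X'-X|^\sharp)^C$ on a ball. So the oscillation of $f$ is $O(\log(1/h))$. Its derivatives are $O(1/h)$, by Lemma \ref{lem:phase} and \eqref{eq:Z1}. The Landau--Kolmogorov inequality yields $f'(0)=O(h^{\kappa-1})$. This means that $\sigma(\chi't,\Im Z)=O(h^\kappa)$. Since $\chi^*\sigma-\sigma$ is a symbol, we also have $|t|^\sigma\leq C|\chi't|^\sigma+Ch|t|^\sigma$. Thus $\chi'(X)$ has a bounded inverse for the norms $|\cdot|^\sigma$, and the bound on $\Im Z$ follows.

Next we use Taylor's formula on both sides of \eqref{eq:omega}, noting that $|s|\leq h^{1/2}|s|^\sharp$. The Wigner function of $\gamma_X$ is even about $X$, so the right side is $\Phi(b)(X)+O(h\,m(\chi(X)))$. For affine $b$ this shows that $\int\omega=1$, and that the first moment of $\omega$ about $\chi(X)$ is $i\Im Z(X)+O(h)$ in the norm $|\cdot|_{\chi(X)}$. For general $b$, the left side is then $b(\chi(X))+O(h^\kappa m(\chi(X)))$. This is the required pointwise estimate. Both $\Phi(b)$ and $b\circ\chi$ lie in $S(m\circ\chi,g_1)$, so interpolation gives the estimates for the derivatives.
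\end{proof}

It remains to make $\chi$ exactly symplectic. For this the local phases must be matched.

\begin{lemma}\label{lem:primitive}
For small $\eps_0$, there is a $1$-form $\beta$ on the union of the balls $B_{X_0}$ with $h_1(X_0)<\eps_0$ which is a symbol and satisfies $\chi^*\sigma=\sigma+d\beta$.
\end{lemma}
\begin{proof}
For a symmetric matrix $\Theta$ with $\Im\Theta>0$ let $G_\Theta(x)=e^{ix\cdot\Theta x/2}$. Choose $\Theta_j$ with $G_{\Theta_j}$ proportional to $\tau_{X_j}^{-1}\gamma_{X_j}$. Put
\[
\Theta(X)=\sum\theta_j(X)\Theta_j,\qquad c(X)=(T(X)G_{\Theta(X)})(0).
\]
Fix $X_0$. We can make $g^\sharp$ Euclidean at $X_0$ and at $\chi(X_0)$, using linear changes of $x$ and multiplication by exponentials of imaginary quadratic forms. These operations act affinely on $\Theta$ and multiply $c$ by a positive constant. Afterwards $\Theta$ is a symbol on $B_{X_0}$, with values in a fixed compact subset of $\{\Im\Theta>0\}$. Hence $c_0=e^{-iS}c=(AG_\Theta)(0)$ is a symbol.

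We claim that $|c_0|$ is bounded below when $h_1(X_0)$ is small. Consider a sequence of points with $h_1\to0$. After passing to a subsequence, $\chi'\to M$, $\Theta\to\Theta_\infty$, and $AG_\Theta\to u$ in $\Sc$. We have $u\neq0$ because $A^{-1}$ is bounded. The matrix $M$ is symplectic, because $\chi^*\sigma-\sigma=O(h_1)$ on adapted vectors. By Lemma \ref{lem:im}(1), $\sigma_v^wu=0$ for every complex $v$ such that $\sigma(v,M\,\cdot)^w$ annihilates $G_{\Theta_\infty}$. So $u$ is a multiple of the metaplectic image of $G_{\Theta_\infty}$. It is thus a Gaussian, and $u(0)\neq0$. This proves the claim.

The globally defined form $\beta=\chi^*\lambda-\lambda-d\arg c$ equals $\Re(\alpha-dS)-d\arg c_0$ on each ball. It therefore has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}]
By Lemmata \ref{lem:spatial} and \ref{lem:phase}, applied to $\imath$ and $\imath^{-1}$, the operators $T$ and $T^{-1}$ are elliptic FIOs. Propositions \ref{prop:order} and \ref{prop:packets} give $n_1=n_2$ and (1), and Lemma \ref{lem:egorov} gives (3). We now correct $\chi$ by Moser's method to achieve (2).

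Let $\eps_1\ll\eps_0$, and let $\beta'$ be the product of $\beta$ with the sum of the $\theta_j$ for which $h_1(X_j)<\eps_1$. This is a symbol, uniformly in $\eps_1$. We have $|d\beta'(t,t')|\leq C\eps_1|t|^\sigma|t'|$. For small $\eps_1$, the equation
\[
(\sigma+s\,d\beta')(\Xi_s,\cdot)=-\beta',\qquad0\leq s\leq1,
\]
thus defines vector fields $\Xi_s$. They are bounded in the norm $|\cdot|^\sigma$, with all their derivatives along unit vectors. In particular $|\Xi_s|\leq C\eps_1$, so their flow $\kappa_s$ exists up to time $1$ and moves each $X$ within $B_X$. It satisfies $\kappa_1^*(\sigma+d\beta')=\sigma$. The tame map $\chi_1=\chi\circ\kappa_1$ is therefore symplectic near $\{h_1<\eps_1/C\}$.

By \eqref{eq:Z1}, the difference $u=\chi_1-\chi=\int_0^1(\chi'\Xi_s)\circ\kappa_s\,ds$ is bounded in the norm $|\cdot|^\sigma$, with all its derivatives. Hence it is $O(h_1)$ in the norm $|\cdot|$, and (1) and (3) hold for $\chi_1$. Replace $S$ by $S-\frac12\sigma(u,\chi)$. Then $A$ becomes $\tau_{-u}A$, and the $1$-form in Definition \ref{def:FIO} changes by the symbol $-\sigma(u,d\chi)-\frac12\sigma(u,du)$. So $T$ is also associated with $\chi_1$.

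The differential of $\chi_1$ is bounded for the norms $|\cdot|^\sigma$. Where it is symplectic, its inverse is bounded for the norms $|\cdot|$, by duality. In that region the inverse function theorem applies uniformly. Thus $\chi_1$ is injective on $g_1$-balls of a fixed radius, their images contain $g_2$-balls of a fixed radius, and the local inverses are tame.

The map $\tilde\chi$ has bounded differential for $g^\sharp$, by \eqref{eq:Z2}. So $\tilde\chi\chi_1-\mathrm{id}$ and $\chi_1\tilde\chi-\mathrm{id}$ have bounded $g^\sharp$-length, and hence $g$-length $O(h^{1/2})$. The first bound shows that $\chi_1$ is injective where $h_1$ is small. The second shows that its image contains every point where $h_2$ is small. This proves (2), with $\chi_1$ in place of $\chi$.
\end{proof}

\subsection{Classification of the algebras}
Combining the two directions, we obtain our second main result.

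\begin{theo}[Classification]\label{theo:class}
Let $g_1,g_2$ be H\"ormander metrics on $\R^{2n}$, $n\geq2$, satisfying the strong uncertainty principle. Then $\Psi(1,g_1)$ and $\Psi(1,g_2)$ are isomorphic as complex algebras if and only if there is a canonical transformation at infinity from $g_1$ to $g_2$.
\end{theo}
\begin{proof}
The functions $h_i$ tend to zero at infinity and are bounded below on compact sets. Hence Theorem \ref{theo:main}(1) and (2) provide a map as in Definition \ref{def:can}. The converse is Theorem \ref{theo:quant}.
\end{proof}

Theorem \ref{theo:main} also separates the standard calculi.

\begin{cor}
The algebras $\Psi^0_{\rho,\delta}(\R^n)$ with $0\leq\delta\leq\rho\leq1$ and $\delta<1$, defined by estimates uniform in $x$, are pairwise non-isomorphic. The Shubin and $SG$ algebras of order zero are not isomorphic.
\end{cor}
\begin{proof}
Let $N(R,\eps)$ be the Lebesgue measure of the set of points with $h\geq\eps$ whose Riemannian distance from $0$ is at most $R$. The map $\chi$ is Lipschitz for these distances and preserves $h$ up to a constant. By Proposition \ref{prop:packets}, the preimage of a small $g_2^\sharp$-ball has bounded measure. Covering by such balls, we get $N_1(R,\eps)\leq CN_2(CR,\eps/C)$ for $R\geq1$. The same holds with the indices exchanged.

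For $g=\langle\xi\rangle^{2\delta}dx^2+\langle\xi\rangle^{-2\rho}d\xi^2$ we have $N(R,0)\asymp R^{n+n/(1-\rho)}$ if $\rho<1$, and exponential growth if $\rho=1$. This determines $\rho$. Now fix $\eps<1/2$ and let $R\to\infty$. Then $N(R,\eps)/R^n\asymp\eps^{-n/(\rho-\delta)}$ if $\delta<\rho$, and the quotient is unbounded if $\delta=\rho$. This determines $\delta$. Finally, $N(\infty,\eps)$ is of size $\eps^{-n}$ for the Shubin metric and of size $\eps^{-n}\log(1/\eps)$ for the $SG$ metric.
\end{proof}

\end{document}
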